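# The symmetric cube of an elliptic curve and the fourth root of its discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy determined the level, Euler factors and Atkin–Lehner signs of the paramodular form attached to the symmetric cube of a non-CM elliptic curve over ℚ. We give a short proof that uses no classification of Kodaira types, inertia groups or local representations. At an odd prime of potentially good reduction, the cube of an inertia element has the same eigenvalues on the Tate module as the element itself has on $\Delta^{1/4}$ and $\Delta^{-1/4}$. This observation and one Gauss sum give all the local invariants there. We also correct two slips in the printed statement and remove its hypothesis at 2.

## 1. Introduction

Let $E/\mathbb Q$ be a non-CM elliptic curve with conductor $N$, minimal discriminant $\Delta$ and invariant $j$. Put $\Delta'=3^{-v_3(\Delta)}\Delta$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. For $p\mid N$, consider the condition

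$$
j\in\mathbb Z_p,\quad 4\mid v_p(\Delta),\quad\text{and}\quad
\begin{cases}12\nmid (p-1)v_p(\Delta)&\text{if }p\ge5,\\ \left(\frac{\Delta'}3\right)=-1&\text{if }p=3.\end{cases}
\tag{$*$}
$$

The following is [Roy, Theorem 1], with two necessary corrections in bold.

**Theorem 1.** Suppose that $E$ has good or multiplicative reduction at 2. There is a cuspidal paramodular newform $f$ of degree 2, weight 3 and level $M$ with the following properties.

(i) $M=N\prod p^2$, where the product is over the $p\mid N$ such that $4\nmid v_p(\Delta)$ **or $j$ is not integral at $p$**.

(ii) The completed spin $L$-function is $\Gamma_{\mathbb C}(s+\frac32)\Gamma_{\mathbb C}(s+\frac12)\prod_pL_p(s,f)$, and it agrees with $L(s,E,\mathrm{Sym}^3)$ at every place. For $p\mid N$,

$$
L_p(s,f)^{-1}=\begin{cases}
1-p^{-3/2-s}&\text{for split multiplicative reduction},\\
1+p^{-3/2-s}&\text{for non-split multiplicative reduction},\\
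(1-\alpha p^{-s})(1-\alpha^{-1}p^{-s})&\text{if } j\in\mathbb Z_p\text{ and }4\mid v_p(\Delta),\\
1&\text{otherwise}.
\end{cases}
$$

Here $|\alpha|=1$, and $\alpha=i$ if $(*)$ holds.

(iii) The Atkin–Lehner eigenvalue $\eta_p$ is $-1$ in these cases:

- $E$ has split multiplicative reduction at $p$;
- $p\ge5$ and $(*)$ holds;
- $p=3$, $j\in\mathbb Z_3$, $v_3(\Delta)\equiv2\pmod4$, $\left(\frac{\Delta'}3\right)=-1$, **and 27 divides $N$**.

If $27\mid N$ and $v_3(\Delta)$ is odd, then $\eta_3$ is the local root number $w(E/\mathbb Q_3)$. In all other cases $\eta_p=1$.

Roy writes the condition "$27\mid N$ and $v_3(\Delta)$ is odd" as "$\mathrm S_6'$ or $\mathrm S_6''$". These are exactly the rows with that property in her Table 2, which is taken from [Pa]. The table serves only to match the wording and plays no part in our proof.

### The two corrections

The newform is determined up to a scalar by its Euler factors [S1]. The following examples therefore show that the statement in the arXiv text of [Roy] fails without the bold clauses.

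1. The curve $y^2+xy+y=x^3+x^2-10x-10$ has $\Delta=15^4$ and $c_4=481$, so $N=15$. The printed formula gives $M=15$. But a multiplicative prime has exponent 3 in $M$, so $M=15^3$.
2. The twist by $-3$ of $y^2+y=x^3+x^2+x$ has $\Delta=-19\cdot3^6$, $j=2^{15}/19$ and $N=9\cdot19$. The printed formula gives $\eta_3=-1$. But a quadratic twist of a curve with good reduction at 3 has $\eta_3=1$.

Both corrections agree with Roy's own local results (her Table 3, and row $\mathrm P_2$ of her Table 7).

### Previous work

Ramakrishnan and Shahidi [RaS] constructed a weight 3 Siegel form from the Kim–Shahidi symmetric cube lift [KS]. Roy observed that it can be taken to be a paramodular newform. The remaining content of Theorem 1 is the local computation, for which two routes were known.

- **Roy's route** determines the local representations of $\mathrm{GL}_2$. It quotes earlier results for $p\ge5$. At 3 it distinguishes eight types, using the tables of Papadopoulos [Pa], Kraus's classification of inertia groups [Kr] and results of Kobayashi [Ko]. The signs require the Fröhlich–Queyrut theorem [FQ], and $\varepsilon$-factor integrals for a list of wild characters of ramified quadratic extensions.
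- **The Galois route** of Martin and Watkins [MW] and Dummigan, Martin and Watkins [DMW] gives conductors, Euler factors and root numbers for all symmetric powers and all primes. It runs through the possible inertia groups. To apply it, one needs further results that identify the inertia group from the curve and decide whether Frobenius centralizes it; see [MW, §3].

Banerjee, Mandal and Mondal [BMM] extend the conductor computation to more general newforms, again by local type.

### What is new

The proof is new. At every odd prime of additive, potentially good reduction we show directly from the equation that

$$\mathrm{Sym}^3\rho\cong\rho\oplus\tau,\qquad \tau|_I\cong\kappa\oplus\kappa^{-1}.$$

Here $\rho$ is the local representation of $E$, and $\kappa$ is the character by which the inertia group $I$ acts on $\Delta^{1/4}$. This explains why $v_p(\Delta)\bmod4$ governs the answer. It also shows that all the wild ramification lies in the summand $\rho$, whose conductor is already recorded by $N$.

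We use none of the local results listed in the two routes above. The one Gauss sum we need is evaluated in Lemma 4. The global existence step is the standard one, which we leave unchanged. Section 5, which is not needed for Theorem 1, treats additive reduction at 2 by a congruence modulo 3.

Several ideas are borrowed. The use of the Legendre form is classical [Si, VII.5]. Lemma 2 is closely related to Kraus's result that $E$ acquires good reduction over $\mathbb Q_3^{\rm ur}(E[2],\Delta^{1/4})$ [Kr]; see also [Co]. The splitting of the symmetric cube of an induced representation also appears in [Roy]. Lemma 4 is the unramified case of [FQ].

## 2. Standard background

### Local factors

Let $W\supset I\supset P$ be the Weil, inertia and wild inertia groups of $\mathbb Q_p$. Let $\Phi$ be a geometric Frobenius, with $|\Phi|=p^{-1}$. Fix an additive character $\psi$ of $\mathbb Q_p$ with kernel $\mathbb Z_p$. For a Weil–Deligne representation $\sigma$, write

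$$\varepsilon(s,\sigma)=w(\sigma)\,p^{a(\sigma)(1/2-s)}.$$

We use these basic facts [T, Roh].

- The conductor exponent $a$ is additive in direct sums, and $L$ and $w$ are multiplicative. Unramified representations have $a=0$ and $w=1$.
- If the monodromy operator is zero, then $a(\sigma)=\operatorname{codim}\sigma^I+\operatorname{Sw}(\sigma)$. The Swan conductor $\operatorname{Sw}(\sigma)$ vanishes exactly when $P$ acts trivially.
- For a character $\chi$, we have $w(\chi\oplus\chi^{-1})=\chi(-1)$.
- Let $F/\mathbb Q_p$ be the unramified quadratic extension and $\xi$ a character of $F^\times$. Then $a(\operatorname{Ind}\xi)=2a(\xi)$ and $w(\operatorname{Ind}\xi)=w(\xi,\psi\circ\operatorname{Tr})$. Moreover, $\det\operatorname{Ind}\xi=1$ exactly when $\xi(\mathbb Z_p^\times)=1$ and $\xi(p)=-1$.

Let $\rho=\rho_p$ be the complex Weil–Deligne representation attached to the Tate module $T_\ell E$, twisted by $|\cdot|^{-1/2}$ so that $\det\rho=1$. We take $\ell=2$ for odd $p$, and $\ell=3$ for $p=2$. Put

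$$S=\mathrm{Sym}^3\rho,\qquad n=a(\rho)=v_p(N),\qquad d=v_p(\Delta).$$

### The newform

As in [Roy], existence follows from three general theorems.

1. The curve $E$ corresponds to a cuspidal representation of $\mathrm{GL}_2$ with local parameters $\rho_p$ [BCDT, Ca]. Its symmetric cube $\mu$ is automorphic on $\mathrm{GL}_4$, with the symmetric cube parameter at every place [KS]. As $E$ has no CM, $\mu$ is cuspidal, self-dual and symplectic [RaS, §1].
2. Such a $\mu$ defines a packet of cuspidal representations of $\mathrm{PGSp}_4$, whose components may be chosen freely in the local packets. Each finite local packet has a generic member, with the same $L$- and $\varepsilon$-factors as $\mu_p$ ([A], [S1, §1]).
3. A generic irreducible representation of $\mathrm{PGSp}_4(\mathbb Q_p)$ has a paramodular vector of minimal level $p^m$, unique up to scalars. If its Atkin–Lehner eigenvalue is $\eta$, then the $\varepsilon$-factor is $\eta\,p^{m(1/2-s)}$ [RoS, Theorem 7.5.4, Corollary 7.5.5].

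The parameter of $\mu_\infty$ is $\operatorname{Ind}(z/|z|)^3\oplus\operatorname{Ind}(z/|z|)$. Its $L$-factor is $\Gamma_{\mathbb C}(s+\frac32)\Gamma_{\mathbb C}(s+\frac12)$, and its packet contains the holomorphic discrete series of weight 3 [S2]. Choose this member at infinity and the generic member at each prime. The vectors of minimal level give a cuspidal paramodular newform $f$ of weight 3 with

$$v_p(M)=a(S),\qquad L_p(s,f)=L(s,S),\qquad \eta_p=w(S)\tag{1}$$

for all $p$. This needs no hypothesis at 2.

It remains to compute the right sides of (1) for $p\mid N$, since $S$ is unramified at the other primes.

### Potentially multiplicative primes

Suppose $j\notin\mathbb Z_p$. The Tate curve gives $\rho=\chi\otimes\mathrm{sp}_2$, where $\chi^2=1$ and $\mathrm{sp}_k$ is the self-dual special representation of dimension $k$ [Roh, §15]. The character $\chi$ is trivial, unramified and nontrivial, or ramified, according as the reduction is split, non-split, or additive. Hence $S=\chi\otimes\mathrm{sp}_4$, whose factors are standard.

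- If $\chi$ is unramified, then $n=1$, $a(S)=3$, $L(s,S)^{-1}=1-\chi(p)p^{-3/2-s}$ and $w(S)=(-\chi(p))^3=-\chi(p)$.
- If $\chi$ is ramified, then $n=2a(\chi)$, $a(S)=4a(\chi)$, $L(s,S)=1$ and $w(S)=\chi(-1)^2=1$. For odd $p$ we have $a(\chi)=1$.

This proves Theorem 1 at these primes.

## 3. The fourth root of the discriminant

In Sections 3 and 4, $p$ is odd, $p\mid N$ and $j\in\mathbb Z_p$. Then $\rho$ is a semisimple representation $W\to\mathrm{SL}_2(\mathbb C)$, and $\rho(I)$ is finite and nontrivial [Roh, §14]. By Hasse's theorem over a field of good reduction, all eigenvalues have absolute value 1.

A nontrivial element of finite order in $\mathrm{SL}_2(\mathbb C)$ fixes no nonzero vector, so $\rho^I=0$. Thus $n=2$ if $\rho(P)=1$, and $n\ge3$ otherwise.

Define a character of $I$ by

$$\kappa(g)=g(\Delta^{1/4})/\Delta^{1/4}.$$

Since $p$ is odd, $\kappa$ is independent of the chosen root, is trivial on $P$, and has order $4/\gcd(4,d)$.

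Complete the square to write $E$ as $y^2=(x-e_1)(x-e_2)(x-e_3)$. An element of $W$ acts on $E[2]$ by permuting the $e_k$. The permutation is even exactly when the element fixes $\sqrt\Delta$.

**Lemma 2.** Let $g\in I$.

(a) If $g$ fixes $E[2]$ pointwise, then $\rho(g)$ is the scalar $\kappa(g)=\pm1$.

(b) In all cases, $\rho(g)^3$ has eigenvalues $\kappa(g)$ and $\kappa(g)^{-1}$.

*Proof.* (a) Put $u=e_2-e_1$, $\lambda=(e_3-e_1)/u$ and $t=\lambda(1-\lambda)$. Over $\mathbb Q_p(E[2])$, the curve $E$ is the quadratic twist by $u$ of $E_\lambda: y^2=x(x-1)(x-\lambda)$, and

$$j=256(1-t)^3/t^2,\qquad \Delta=16u^6t^2.$$

As $j$ is integral, $t$ is a unit. So $\lambda$ and $1-\lambda$ are units, and $E_\lambda$ has good reduction. Therefore $g$ acts trivially on $T_2E_\lambda$, and it acts on $T_2E$ by the sign $g(\sqrt u)/\sqrt u$. It fixes the unit $\sqrt t$, so it multiplies $\Delta^{1/4}=2u\sqrt u\sqrt t$ by the same sign.

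(b) If $\kappa(g)=\pm1$, then $g$ is an even permutation, so $g^3$ fixes $E[2]$. By (a), $\rho(g)^3=\kappa(g)$.

If $\kappa(g)=\pm i$, then $g$ is a transposition, so $g^2$ fixes $E[2]$. By (a), $\rho(g)^2=-1$. Since $\det\rho(g)=1$, both $\rho(g)$ and its cube have eigenvalues $i$ and $-i$. ∎

By (a), a subgroup of $I$ on which $\kappa$ is trivial and $\rho$ is nontrivial acts on the $e_k$ as the full alternating group $A_3$. This has two consequences.

**(A)** If $n\ge3$, then $P$ acts as $A_3$. In particular $p=3$.

**(B)** If $4\mid d$, then $I$ acts as $A_3$. If also $p=3$, this action is wild, so $n\ge3$.

Call $p$ *exceptional* if $n\ge3$ and $d$ is odd. By (A), this means that $p=3$, $27\mid N$ and $v_3(\Delta)$ is odd.

**Lemma 3.** There is a basis $X,Y$ in which every $\rho(g)$, for $g\in W$, is diagonal or antidiagonal, and such that:

(a) if $p$ is not exceptional, then $\rho(I)$ is diagonal;

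(b) if $n\ge3$ or $4\mid d$, then $\rho(g)$ is diagonal exactly when $g$ fixes $\sqrt\Delta$.

*Proof.* Put $H=P$ if $p$ is exceptional, and $H=I$ otherwise. The group $\rho(H)$ is abelian. Indeed, if $n=2$, it is a finite quotient of tame inertia. If $n\ge3$, then $H$ acts by even permutations, so by Lemma 2(a) the group $\rho(H)$ is generated by one element and scalars.

If $\rho(H)$ is not scalar, it has exactly two eigenlines, and $W$ permutes them because $H$ is normal. Take $X,Y$ on these lines. If $\rho(H)$ is scalar, it has order at most 2, so $\rho(P)=1$ and $H=I$. In that case take an eigenbasis of $\rho(\Phi)$. This gives the basis and (a).

In case (b), some $h\in H$ acts as a 3-cycle, by (A) or (B). The matrix $\rho(ghg^{-1})$ is $\rho(h)$ if $\rho(g)$ is diagonal, and $\rho(h)^{-1}$ if it is antidiagonal. The same relation holds on $T_2E$, hence on $E[2]$. A permutation of three letters centralizes a 3-cycle if it is even, and inverts it if it is odd. ∎

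### The decomposition

In this basis, $S=\langle X^2Y,XY^2\rangle\oplus\langle X^3,Y^3\rangle$ as a representation of $W$. Diagonal matrices of determinant 1 fix $XY$, and antidiagonal ones negate it. Hence $X\mapsto X^2Y$, $Y\mapsto-XY^2$ identifies $\rho$ with the first summand.

Call the second summand $\tau$. Its matrices are obtained from those of $\rho$ by cubing each entry. So $\det\tau=1$ and $\operatorname{tr}\tau(g)=\operatorname{tr}(\rho(g)^3)$, both traces being zero in the antidiagonal case. Lemma 2(b) now gives

$$S\cong\rho\oplus\tau,\qquad \tau|_I\cong\kappa\oplus\kappa^{-1}.\tag{2}$$

### Proof of Theorem 1(i)

By (2), and because $\kappa$ is tame,

$$a(S)=\begin{cases}n&\text{if }4\mid d,\\ n+2&\text{otherwise.}\end{cases}\tag{3}$$

Together with Section 2, this proves (i). ∎

### Proof of Theorem 1(ii)

We first note that, when $4\mid d$, condition $(*)$ says that $\Delta$ is not a square in $\mathbb Q_p$. For $p=3$ this is clear. For $p\ge5$, integrality of $j$ gives $3v_p(c_4)\ge d$. Minimality then forces $d<12$, so $d\in\{4,8\}$ and $3v_p(c_4)>d$. From $1728\Delta=c_4^3-c_6^2$ we see that $\Delta$ is $-3$ times a square. It is thus a non-square exactly when $p\equiv2\pmod3$, that is, when $12\nmid(p-1)d$.

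Since $\rho^I=0$, (2) gives $L(s,S)=L(s,\tau)$. If $4\nmid d$, then $\tau^I=0$ and this factor is 1. If $4\mid d$, then $\tau$ is unramified and $\tau(\Phi)$ has eigenvalues $\alpha^{\pm1}$ with $|\alpha|=1$. If moreover $\Delta$ is not a square, then $\Phi$ moves $\sqrt\Delta$. By Lemma 3(b), $\tau(\Phi)$ is then antidiagonal of determinant 1, so its eigenvalues are $\pm i$. ∎

## 4. The signs

Let $F=\mathbb Q_p(\delta)$ be the unramified quadratic extension, where $\delta^2\in\mathbb Z_p^\times$. Its ring of integers is $\mathcal O=\mathbb Z_p[\delta]$.

**Lemma 4.** Let $\xi$ be a character of $F^\times$ with $\det\operatorname{Ind}\xi=1$. Then $\xi(\delta)=\pm1$ and

$$w(\operatorname{Ind}\xi)=(-1)^{a(\xi)}\xi(\delta).$$

*Proof.* We have $\xi(\mathbb Z_p^\times)=1$ and $\xi(p)=-1$, so $\xi(\delta)^2=1$. Put $a=a(\xi)$. The case $a=0$ is trivial. For $a\ge1$, the defining formula for the root number of a character gives

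$$w(\operatorname{Ind}\xi)=(-1)^ap^{-a}\sum_{z\in(\mathcal O/p^a)^\times}\xi(z)^{-1}\psi(p^{-a}\operatorname{Tr}z).$$

Substitute $cz$ for $z$ and average over $c\in\mathbb Z_p^\times$. This replaces the factor involving $\psi$ by

$$\frac{p\cdot\mathbf 1[\,p^a\mid\operatorname{Tr}z\,]-\mathbf 1[\,p^{a-1}\mid\operatorname{Tr}z\,]}{p-1}.$$

For $b\le a$, the $z$ with $p^b\mid\operatorname{Tr}z$ form the coset $\delta U_b$, where $U_b$ is the image of $(\mathbb Z_p+p^b\mathcal O)^\times$. The character $\xi$ is nontrivial on $U_{a-1}$, so the second term contributes 0. It is trivial on $U_a$, which has $(p-1)p^{a-1}$ elements. The sum is therefore $p^a\xi(\delta)$. ∎

### Proof of Theorem 1(iii)

*Suppose $p$ is exceptional.* Then $p=3$ and $\kappa$ has order 4. Conjugation by Frobenius carries $\kappa$ to $\kappa^3=\kappa^{-1}$, so $\Phi$ swaps the two inertia eigenlines of $\tau$. Thus $\tau=\operatorname{Ind}\theta$ for a character $\theta$ of $F^\times=\mathbb Q_3(i)^\times$ with $a(\theta)=1$, which has order 4 on $\mathbb F_9^\times$.

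Since $i$ is the square of a generator of $\mathbb F_9^\times$, we have $\theta(i)=-1$. Lemma 4 with $\delta=i$ gives $w(\tau)=1$. By (2), $\eta_3=w(\rho)=w(E/\mathbb Q_3)$.

*Suppose $p$ is not exceptional.* Then $\rho(I)$ is diagonal. If $\rho(\Phi)$ is also diagonal, then $\rho=\chi\oplus\chi^{-1}$ and $\tau=\chi^3\oplus\chi^{-3}$, so $\eta_p=\chi(-1)^4=1$.

If $\rho(\Phi)$ is antidiagonal, then $\rho=\operatorname{Ind}\xi$ and $\tau=\operatorname{Ind}\xi^3$ for a character $\xi$ of $F^\times$. Lemma 4 gives

$$\eta_p=(-1)^{a(\xi)+a(\xi^3)}\xi(\delta)^4=(-1)^{a(S)/2}.$$

Hence $\eta_p=-1$ exactly when $\rho(\Phi)$ is antidiagonal and $a(S)\equiv2\pmod4$. We read off both conditions from (3) and Lemma 3(b).

- Let $n=2$. Then $a(S)\equiv2\pmod 4$ means $4\mid d$, which forces $p\ge5$ by (B). In that case $\rho(\Phi)$ is antidiagonal exactly when $\Delta$ is not a square. So $\eta_p=-1$ exactly when $p\ge5$ and $(*)$ holds.
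- Let $n\ge3$, so that $p=3$ and $d$ is even. Then $\rho(\Phi)$ is antidiagonal exactly when $\left(\frac{\Delta'}3\right)=-1$. In that case $\xi^3$ is tame by (2), so the wild character $\xi$ is trivial on $(1+3\mathcal O)^3=1+9\mathcal O$. Thus $a(\xi)=2$ and $n=4$. By (3), $a(S)\equiv2\pmod4$ exactly when $d\equiv2\pmod4$.

These are the cases listed in (iii). The proof of Theorem 1 is complete. ∎

## 5. Supplement: additive reduction at 2

Formula (1) and our computations at odd primes hold for every non-CM curve. The next result therefore removes the hypothesis of Theorem 1. Its values can also be extracted from [MW, DMW]. The proof uses Deligne's congruence for local constants, a familiar tool in work on parity conjectures (for example [N]).

**Proposition 5.** Suppose $E$ has additive reduction at 2, and let $n=v_2(N)$.

- If $n=2$, then $v_2(M)=2$, $L_2(s,f)=(1+2^{-2s})^{-1}$ and $\eta_2=-1$.
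- If $n\ge3$, then $v_2(M)=2n$, $L_2(s,f)=1$ and $\eta_2=(-1)^n$.

*Proof.* If $j\notin\mathbb Z_2$, this follows from Section 2, because a ramified character of $\mathbb Q_2^\times$ has $a(\chi)\ge2$.

Assume $j\in\mathbb Z_2$, and let $V=T_3E\otimes\mathbb Q_3$, which corresponds to $\rho\otimes|\cdot|^{1/2}$. For a 3-adic Galois representation $U$ of $\mathbb Q_2$ with finite inertia image, put $\varepsilon_0(U)=\varepsilon(0,U)\det(-\Phi\mid U^I)$. Deligne proved that $\operatorname{Sw}(U)$, and the unit $\varepsilon_0(U)$ modulo a prime above 3, depend only on the composition factors of the reduction of $U$ ([D, §6, Theorem 6.5]; see also [HM]).

The pair of eigenvalues $\{\beta,\gamma\}$ of a matrix in $\mathrm{GL}_2(\mathbb F_3)$ is stable under cubing. Its symmetric cube thus has eigenvalues $\beta,\gamma,\beta^2\gamma,\beta\gamma^2$. By the Brauer–Nesbitt theorem, $\mathrm{Sym}^3E[3]$ and $E[3]\oplus E[3](1)$ have the same composition factors. Since $\rho^I=0$ and $w(\rho)=\pm1$, we obtain

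$$\operatorname{Sw}(S)=2(n-2),\qquad
\varepsilon_0(\mathrm{Sym}^3V)\equiv\varepsilon(\tfrac12,\rho)\,\varepsilon(\tfrac32,\rho)=2^{-n}.\tag{4}$$

If $n\ge3$, then $\rho(I)$ has even order, so it contains $-1$, the only involution in $\mathrm{SL}_2(\mathbb C)$. Hence $S^I=0$, $L(s,S)=1$ and $a(S)=4+2(n-2)=2n$. Now (4) reads $\eta_2\,2^{-2n}\equiv2^{-n}\pmod3$, so $\eta_2=(-1)^n$.

If $n=2$, then $\rho(I)$ is nontrivial of odd order. It embeds in $\mathrm{SL}_2(\mathbb F_3)$, because the kernel of reduction on $\mathrm{SL}_2(\mathbb Z_3)$ is torsion-free, so it has order 3. Frobenius inverts this group and therefore swaps its eigenlines $\langle X\rangle$ and $\langle Y\rangle$. Then $S^I=\langle X^3,Y^3\rangle$, on which $\Phi$ is antidiagonal of determinant 1. This gives $a(S)=2$ and the Euler factor. Finally, (4) reads $\eta_2\,2^{-2}\cdot2^{-3}\equiv2^{-2}\pmod 3$, so $\eta_2=-1$. ∎

## References

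[A] J. Arthur, *The Endoscopic Classification of Representations*, AMS Colloq. Publ. 61, 2013.

[BMM] D. Banerjee, T. Mandal, S. Mondal, *Two properties of symmetric cube transfers of modular forms*, arXiv:2304.14555.

[BCDT] C. Breuil, B. Conrad, F. Diamond, R. Taylor, *On the modularity of elliptic curves over ℚ*, J. Amer. Math. Soc. 14 (2001).

[Ca] H. Carayol, *Sur les représentations ℓ-adiques associées aux formes modulaires de Hilbert*, Ann. Sci. ÉNS 19 (1986).

[Co] N. Coppola, *Wild Galois representations: elliptic curves over a 3-adic field*, arXiv:1812.05651.

[D] P. Deligne, *Les constantes des équations fonctionnelles des fonctions L*, in Lecture Notes in Math. 349, 1973.

[DMW] N. Dummigan, P. Martin, M. Watkins, *Euler factors and local root numbers for symmetric powers of elliptic curves*, Pure Appl. Math. Q. 5 (2009).

[FQ] A. Fröhlich, J. Queyrut, *On the functional equation of the Artin L-function for characters of real representations*, Invent. Math. 20 (1973).

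[HM] D. Helm, G. Moss, *Deligne–Langlands gamma factors in families*, arXiv:1510.08743.

[KS] H. Kim, F. Shahidi, *Functorial products for GL₂ × GL₃ and the symmetric cube for GL₂*, Ann. of Math. 155 (2002).

[Ko] S. Kobayashi, *The local root number of elliptic curves with wild ramification*, Math. Ann. 323 (2002).

[Kr] A. Kraus, *Sur le défaut de semi-stabilité des courbes elliptiques à réduction additive*, Manuscripta Math. 69 (1990).

[MW] P. Martin, M. Watkins, *Symmetric powers of elliptic curve L-functions*, arXiv:math/0604095.

[N] J. Nekovář, *Compatibility of arithmetic and algebraic local constants (the case ℓ ≠ p)*, Compos. Math. 151 (2015).

[Pa] I. Papadopoulos, *Sur la classification de Néron des courbes elliptiques en caractéristique résiduelle 2 et 3*, J. Number Theory 44 (1993).

[RaS] D. Ramakrishnan, F. Shahidi, *Siegel modular forms of genus 2 attached to elliptic curves*, Math. Res. Lett. 14 (2007); arXiv:math/0609468.

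[RoS] B. Roberts, R. Schmidt, *Local Newforms for GSp(4)*, Lecture Notes in Math. 1918, 2007.

[Roh] D. Rohrlich, *Elliptic curves and the Weil–Deligne group*, in CRM Proc. Lecture Notes 4, 1994.

[Roy] M. Roy, *Paramodular forms coming from elliptic curves*, arXiv:1901.02115.

[S1] R. Schmidt, *Packet structure and paramodular forms*, Trans. Amer. Math. Soc. 370 (2018).

[S2] R. Schmidt, *Archimedean aspects of Siegel modular forms of degree 2*, Rocky Mountain J. Math. 47 (2017).

[Si] J. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[T] J. Tate, *Number theoretic background*, in Proc. Sympos. Pure Math. 33, Part 2, 1979.
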